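\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\RG}{R\Gamma}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
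\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SSu}{SS}
\DeclareMathOperator{\CT}{CT}
\newcommand{\He}{\mathsf{H}}

\begin{document}

\title[Hecke eigensheaves on curves with real points]
{Hecke eigensheaves for rank two bundles on a curve with real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus at least two with an anti-holomorphic involution $\alpha$ that has fixed points. To every irreducible rank two local system on the bordered surface $X/\alpha$ with diagonalizable boundary monodromies we attach a non-zero cuspidal Hecke eigensheaf on the moduli stack of real rank two bundles. Its singular support consists of nilpotent real Higgs bundles. The sheaf depends on a square root of the boundary monodromy, and this square root governs the Hecke operators at the real points. This extends Drinfeld's theorem for $\GL(2)$ to curves with real points.
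\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$, and let $\alpha:X\lra X$ be an anti-holomorphic involution with fixed points. The quotient $N=X/\alpha$ is a surface, orientable or not, whose boundary is the union of the real circles of $X$. We write $N^\circ$ for its interior. Let $\Bun$ be the stack of real rank two bundles on $(X,\alpha)$. Its cotangent stack parametrizes the $(\alpha,\sigma,1,+)$-real Higgs bundles of Biswas--Garc\'{\i}a-Prada \cite{BG}, for $G=\GL(2,\C)$ and $\sigma$ the complex conjugation. These objects give fixed points of the involution $\iota(\alpha,\sigma)^+$ of the moduli space of Higgs bundles.

Our purpose is to establish the Galois-to-automorphic direction of the geometric Langlands correspondence for $\Bun$. Modifying a bundle at a point of $N$ defines two Hecke functors $\He^1$ and $\He^2$ on sheaves on $\Bun$ (see Section \ref{s:hecke}). Let $E$ be an irreducible rank two local system on $N$, and suppose given rank one local systems $\kappa=(\kappa_1,\kappa_2)$ on $\partial N$ with
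$$
E|_{\partial N}\,\cong\,\kappa_1^{\otimes 2}\oplus\kappa_2^{\otimes 2}.
$$
In Theorem \ref{main} we construct a non-zero constructible complex $\Aut_{E,\kappa}$ on $\Bun$. It is cuspidal, its singular support is nilpotent, and over $N^\circ$ it satisfies
$$
\He^1(\Aut_{E,\kappa})\cong E\boxtimes\Aut_{E,\kappa},\qquad
\He^2(\Aut_{E,\kappa})\cong \det E\boxtimes\Aut_{E,\kappa}.
$$
Over a real circle a different law holds. There is a distinguished triangle
$$
\kappa_1\otimes\Aut^\sharp_{E,\kappa}\lra \He^1(\Aut_{E,\kappa})\lra \kappa_2\boxtimes\Aut_{E,\kappa},
$$
where $\Aut^\sharp_{E,\kappa}$ is obtained by changing the sign of the monodromy of $\kappa_2$ on that circle. So the eigenvalues at the real points are square roots of the eigenvalues of the boundary monodromy of $E$.

For complex curves, eigensheaves were constructed by Drinfeld \cite{Dr} in rank two. Following Laumon \cite{La}, they were constructed in all ranks by Frenkel--Gaitsgory--Vilonen \cite{FGV} and Gaitsgory \cite{Ga}, and the full conjecture is now a theorem (see \cite{GR}). Ben-Zvi--Nadler \cite{BZN} proposed its Betti form, in terms of sheaves with nilpotent singular support, together with an extension to unoriented surfaces and real groups. Nadler--Yun \cite{NY} proved the automorphic-to-Galois direction of the Betti form for complex curves. Hecke modifications at a real point were studied locally by Nadler \cite{Na}, and a theory for functions on $\Bun$, rather than sheaves, is developed in \cite{EFK}. We know of no earlier construction of cuspidal eigensheaves on a curve of genus at least two with real points.

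The fixed loci of the involutions $\iota(\alpha,\sigma)^\pm$ are branes in the sense of \cite{KW}, and their behaviour under Langlands duality is one of the main reasons for studying them \cite{BS,BG}. Biswas--Garc\'{\i}a-Prada--Hurtubise \cite{BGH} compare the real points of dual smooth Hitchin fibres, and the connected components of the fixed loci are determined in \cite{SS}. Here we regard the fixed locus as a real symplectic manifold, of dimension $8g-6$. Sheaves on $\Bun$ with nilpotent singular support are the usual model for its $A$-branes \cite{BZN}. The character variety of $N$ has complex dimension $4g-3$, as befits a mirror. Our theorem attaches a brane to each point of a Zariski dense open subset of it, and branes attached to different points are orthogonal (Corollary \ref{orth}).

We start, as Drinfeld and Laumon do, from a Whittaker sheaf on the stack of bundles with a section, and show that it does not depend on the section. Three things change in the presence of real points. Laumon's sheaf has to be extended over the real circles, and this is where $\kappa$ enters. Deligne's vanishing theorem needs a new proof, because the real circles contribute cohomology in every degree. Finally, the descent argument of \cite{FGV} rests on irreducible perverse sheaves and Euler characteristics, and is not available on a real stack, where sections acquire zeros along walls of codimension one. We compute the obstruction to crossing a wall directly. It turns out to be a local system on a generalized Jacobian, and the vanishing theorem kills it.

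The results are limited to rank two and to diagonalizable boundary monodromy. As in \cite{Dr,La}, the eigenproperty is an isomorphism in the derived category. We do not construct higher compatibilities, and we do not prove an equivalence of categories.

\section{Real bundles and local systems}

\subsection{Conventions}

We regard $(X,\alpha)$ as a smooth projective curve over $\R$. All bundles, coherent sheaves, divisors and sections are defined over $\R$. The closed points are the points $x\in N$. The residue field $k(x)$ is $\R$ on $\partial N$ and $\C$ on $N^\circ$, so $\deg x$ is $1$ or $2$. We write $K$ for the canonical bundle, and $\Res$ for the sum of the traces of residues, which identifies $H^1(K)$ with $\R$.

An algebraic stack over $\R$ and its topological stack of real points are denoted by the same symbol. Smooth morphisms give submersions. By a \textbf{sheaf} we mean a complex of sheaves of $\C$-vector spaces, bounded and semialgebraically constructible on each quasi-compact open substack. All functors are derived. A formula written in terms of stalks $A(y)$ is meant in families, unless a point has been fixed.

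We use the following facts about the singular support $\SSu$ from \cite{KS}.
\begin{itemize}
\item It obeys the usual estimate under proper direct images (5.4.4).
\item It commutes with pullback by a submersion. A sheaf whose singular support annihilates the fibres of a submersion is locally a pullback (5.4.5).
\item The Fourier--Sato transform of a conic sheaf $G$ on a vector bundle $\cV$ has stalks $\RG_c(\{t: c(t)\leq 0\},G)$, $c\in\cV^*$. It commutes with direct and inverse images along the base (3.7.13), and it preserves singular support under the identification $T^*\cV\cong T^*\cV^*$ (5.5.5).
\end{itemize}
We also use repeatedly that, for a non-constant affine function $c$ on a real affine space,
\begin{equation}\label{half}
\RG_c(\{c\leq 0\},\C)=0.
\end{equation}

\subsection{The moduli stack and the Hecke functors}\label{s:hecke}

The cotangent space of $\Bun$ at $M$ is $H^0(\End M\otimes K)$. Let $\Nilp\subset T^*\Bun$ be the locus of nilpotent Higgs fields. Let $U_h\subset\Bun$ be the open substack where every line subbundle has degree at most $\frac12\deg M+h$. It is quasi-compact in each degree. Given $h$ and $r$, if $M\in U_h$ has large enough degree, then
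\begin{equation}\label{range}
H^1(M\otimes K^{-1}(-D))=0\quad\text{for all effective $D$ with }\deg D\leq r+2.
\end{equation}

Let $S$ be either $N^\circ$ or a real circle. Consider the stack of triples $(x,M\subset M')$ with $x\in S$ and $M'/M\cong k(x)$. Let $p$ send a triple to $M'$ and let $q$ send it to $(x,M)$. The fibre of $q$ is $\PP(M_x)$, a sphere of dimension $\deg x$. The relative dualizing complex of $q$ is the pullback of a shifted rank one local system $\omega$ on $S\times\Bun$. For real $x$ it is the orientation line of $\det M_x$, shifted by $1$. For a sheaf $A$ on $\Bun$ we define sheaves on $S\times \Bun$ by
$$
\He^1(A)=q_*p^*A\otimes\omega,\qquad \He^2(A)(x,M)=A(M(x))\otimes\omega .
$$
We call $A$ \textbf{cuspidal} if $\RG_c(\Ext^1(L_2,L_1),A)=0$ for all line bundles $L_1,L_2$.

\subsection{Square roots of local systems}

For $U\subset N$, let $\Div(U)$ be the space of effective divisors supported in $U$, and $\Div^d(U)$ its part of degree $d$. A \textbf{multiplicative local system} on $U$ is a rank one local system $\chi$ on $\Div(U)$ with associative and commutative isomorphisms $\chi(D+D')\cong\chi(D)\otimes\chi(D')$. If $U\subset N^\circ$, this is just a rank one local system on $U$.

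From now on $E$ is an irreducible rank two local system on $N$. A \textbf{splitting} of $E$ on an open set $U$ is a pair of multiplicative local systems $\chi_1,\chi_2$ on $U$ with an isomorphism $E\cong\chi_1\oplus\chi_2$ on $U\cap N^\circ$. Splittings exist on every disc in $N^\circ$.

\begin{definition}
A \textbf{square root} of $E$ is a pair $\kappa=(\kappa_1,\kappa_2)$ of rank one local systems on $\partial N$ with an isomorphism $E|_{\partial N}\cong\kappa_1^{\otimes2}\oplus\kappa_2^{\otimes2}$.
\end{definition}

Square roots exist exactly when the boundary monodromies are diagonalizable. A square root gives a splitting on a collar of $\partial N$. Indeed, extend $\kappa_i$ to the annuli in $X$ that cover the collar, and let $\chi_i(D)$ be the tensor product of its stalks at the geometric points of $D$, counted with multiplicity.

For $x\in\partial N$, let $\sgn_x(\Delta)$ be the orientation line of $\cO(\Delta)_x$. This is a multiplicative local system. The canonical section trivializes it on divisors not containing $x$, and its monodromy on the circle through $x$ is $-1$. Thus
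$$
\kappa^x=(\kappa_1,\,\kappa_2\otimes\sgn_x)
$$
is another square root of $E$. For an effective divisor $D$ we define $\kappa^D$ by twisting once for each real point of $D$, counted with multiplicity. It depends on $D$ in a locally constant way.

\section{Laumon's sheaf on a real curve}

\subsection{Construction}

For a torsion sheaf $T$, let $\dv T$ be its divisor. The stack of torsion sheaves supported in $N^\circ$ is locally complex analytic. On it, Laumon's sheaf $\cL_E$ is the intermediate extension of the local system $\bigotimes_{x\in\dv T}E_x$ from the locus where $\dv T$ is reduced \cite{La,FGV}. We normalize it to lie in degree $0$ on that locus.

Given a splitting on $U$, we define a sheaf on the stack of torsion sheaves supported in $U$ by
\begin{equation}\label{split}
\cL_U(T)=\RG\bigl(\{T_1\subset T\},\ \chi_1(\dv T_1)\otimes\chi_2(\dv T/T_1)\bigr).
\end{equation}
Over $N^\circ$ the map $(T_1\subset T)\mapsto T$ is small, so there $\cL_U$ is canonically isomorphic to $\cL_E$. Both sheaves take direct sums with disjoint supports to tensor products.

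Fix $\kappa$ and a nested family of collars $A_\rho$ on which it splits $E$. The torsion sheaves with no support on the inner boundary of $A_\rho$ form an open substack, which we call a \textbf{chart}. On it $T=T'\oplus T''$, with $T'$ inside and $T''$ outside $A_\rho$, and we take the sheaf $\cL_{A_\rho}(T')\otimes\cL_E(T'')$. On an intersection of charts these sheaves are identified through the isomorphism $\cL_U\cong\cL_E$ on the annuli between the collars. The factors concerned are perverse up to shift, and the identifications are the identity on reduced divisors. Hence they satisfy the cocycle condition, and no higher choices arise. The sheaves therefore glue to a sheaf $\cL=\cL_{E,\kappa}$ on the stack of all torsion sheaves.

\begin{remark}\label{local}
The same description of $\cL$ holds when finitely many discs with splittings are added to the collar to form an open set $U$. Let $Z\subset U$ be compact. Suppose that a morphism is constructed in each chart by operations that involve only the germ of $T_1\subset T$ along $Z$. The transition maps act on other K\"unneth factors of \eqref{split}, so they commute with these operations, and the morphisms glue.
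\end{remark}

Let $F$ be the pullback of $\cL$ to $\Div(N)$ under $D\mapsto\cO_D$. It lies in degree $0$, and $\cL(T)=F(\dv T)$ when $T$ is cyclic. On $N^\circ$ it is given by the symmetric powers of $E$. In a splitting it is the direct image of $\chi_1\boxtimes\chi_2$ under addition of divisors.

For an exact sequence $0\to T\to T'\to T''\to0$ with $T''$ supported at a point of $N^\circ$, there is a natural morphism
\begin{equation}\label{coprod}
\cL(T')\lra\cL(T)\otimes\cL(T'').
\end{equation}
Over $N^\circ$ it is adjoint to the morphism of intermediate extensions that is the diagonal on reduced divisors. It extends to all $T$ by tensoring with the identity of the collar factor. By Laumon's restriction theorem \cite[\S4]{La}, for fixed $T$ and $T''$,
\begin{equation}\label{laumon}
\text{\eqref{coprod} becomes an isomorphism after applying }\RG_c(\Ext^1(T'',T),-).
\end{equation}
(The theorem identifies the direct image of the left side with the intermediate extension $\cL\boxtimes\cL$, up to shift. Our morphism is an isomorphism on reduced divisors, hence everywhere.)

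\begin{lemma}\label{ssF}
Identify $T^*_D\Div(N)$ with $H^0(K|_D)$. Every $\beta\in\SSu(F)$ satisfies $\beta^2=0$ in $H^0(K^2|_D)$.
\end{lemma}

\begin{proof}
Use a splitting near $D$. By the estimate for the proper addition map, $\beta$ vanishes on $D_1$ and on $D_2$ for some decomposition $D=D_1+D_2$.
\end{proof}

\subsection{A vanishing theorem}

The next result replaces Deligne's theorem from the appendix of \cite{Dr}.

\begin{proposition}\label{vanish}
There is an integer $d_0$, depending only on $N$, such that
$$
H^*(\Div^d(N\setminus x),\,F\otimes\chi)=0
$$
for all $d\geq d_0$, all $x\in N$ and all multiplicative local systems $\chi$ on $N\setminus x$.
\end{proposition}

\begin{proof}
We absorb $\chi$ into $E$, $\chi_1$ and $\chi_2$, which are then defined only on $N\setminus x$. We shrink the collar so that it contains $x$ only if $x$ is real.

For $p\in N^\circ\setminus x$, let $i_p$ be the map that adds $p$ to a divisor. There is a morphism $i_p^*F\to E_p\otimes F$, defined in families over $p$. On $N^\circ$ it is the inclusion of the symmetric tensors of degree $m+1$ into $E\otimes(\text{symmetric tensors of degree }m)$. In a splitting it sends the summand $(D_1,D_2)$ to
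$$
\chi_1(p)\otimes(D_1-p,D_2)+\chi_2(p)\otimes(D_1,D_2-p),
$$
non-effective terms being omitted.

In the collar of each real circle $C$ choose two distinct non-real points $p_{C,1},p_{C,2}$, and list all these points as $p_1,\dots,p_n$. Let $F_k\subset F$ be spanned by the summands with $p_{C,i}\notin D_i$ for the first $k$ points of the list. If $p=p_{k+1}=p_{C,i}$, projection of $E_p$ onto $\chi_i(p)$ gives an exact sequence
$$
0\lra F_{k+1}\lra F_k\lra i_{p*}F_k\lra0 .
$$
The map $H^*(\Div^d,F_k)\to E_p\otimes H^*(\Div^{d-2},F_k)$ is defined for all $p\in N^\circ\setminus\{x,p_1,\dots,p_k\}$ and is flat in $p$. It is zero, since $E$ has no invariants. So $H^*(\Div^d,F_{k+1})$ surjects onto $H^*(\Div^d,F_k)$, and it suffices to treat $F_n$.

By an isotopy we may remove, instead of $x$, a small open disc or half-disc about $x$. Let $N'$ be the resulting compact surface, $A=\bigsqcup A_C$ the closed collar of the real circles in it, and $O=N'\setminus A$. Stratify $\Div^d(N')$ by the degree of the part in $A$. The contribution of each stratum is a sum of tensor products of complexes of the two kinds
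$$
\Sym^j\RG_c(O,E),\qquad \RG\bigl(\Div^r(A_C),\ p_{C,i}+\Div^{r-2}(A_C);\ \chi_i\bigr),
$$
the second being relative cohomology.

By irreducibility, $\RG_c(O,E)$ lies in degree $1$, and its dimension depends only on $O$. So the first complex is an exterior power, and vanishes for large $j$.

The preimage of $A_C$ in $X$ is equivariantly homotopy equivalent to $\PP^1\setminus\mathfrak m$, where $\mathfrak m$ is a real divisor of degree $2$ or $3$. For $r\geq2$, the space $\Div^r(\PP^1\setminus\mathfrak m)$ is a bundle of affine spaces over the space of degree $r$ line bundles trivialized along $\mathfrak m$. Adding $p_{C,i}$ covers a translation of the base, so it is a homotopy equivalence. Hence the second complex vanishes for $r\geq4$. For large $d$, every term has a vanishing factor.
\end{proof}

\section{Whittaker sheaves}

\subsection{Definition and singular support}

Let $\Bun'$ be the stack of pairs $(M,s)$ with $s:K\to M$ non-zero, and let $\pi:\Bun'\to\Bun$ forget $s$. Put $Q=M/K$ and $d=\deg Q$. Let $c:H^0(Q)\to H^1(K)=\R$ be the connecting map. A non-torsion section $t\in H^0(Q)$ is the same as a subsheaf $K\subset J\subset M$ with $J/K=\cO$, and it gives a torsion sheaf $T=Q/t=M/J$. The \textbf{Whittaker sheaf} $W=W_\kappa$ on $\Bun'$ is
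\begin{equation}\label{W}
W(M,s)=\RG_c\bigl(\{t\in H^0(Q)\text{ non-torsion}:\ c(t)\leq0\},\ \cL(T)\bigr).
\end{equation}
This is the construction of \cite{La}, with a half-line in place of the Artin--Schreier sheaf.

We call $s$ \textbf{saturated} if it has no zeros, so that $Q=L$ is a line bundle. For $d>2g-2$ the spaces $H^0(L)$ form a vector bundle $V$ over the stack $\Pic^d$, and the complement of its zero section is $\Div^d(N)$. The saturated pairs form the dual bundle $V^*$. On it, $W$ is the Fourier--Sato transform of the extension by zero $\overline F$ of $F$.

The following computation goes back to Laumon in the complex case.

\begin{proposition}\label{ssW}
Let $d>4g-4$. On the saturated locus, $\SSu(W)$ consists of pullbacks under $\pi$ of nilpotent Higgs fields.
\end{proposition}

\begin{proof}
The tangent space at $(M,s)$ is $H^1(\mathcal{H}om(L,M))$. So a covector is a map $\overline\varphi:M\to L\otimes K$. A Higgs field pulls back to its composition with $M\to L$.

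On the space of triples $(M,s,t)$, the map $(\dv t,c(t))$ to $\Div(N)\times\R$ is a submersion. The integrand in \eqref{W} is pulled back by it, and the integration becomes proper after dividing by positive scalars. Hence, if $\overline\varphi\in\SSu(W)$, then for some $t$ its pullback equals $\beta+\lambda\,dc$, where $\lambda\in\R$ and $\beta\in \SSu(F)$ lies over $D=\dv t$.

Varying the extension class with $(L,t)$ fixed shows that $\overline\varphi\circ s=\lambda t$. Near a point of $D$, choose a coordinate $z$ and a frame $(s,m)$ of $M$. Write $t=pm$ and $\overline\varphi=(\lambda p,\ b)\,dz$. Varying $p$ by $\delta p$ with $J$ fixed reglues $M$ by $m\mapsto-(\delta p/p)m$ and does not change $c$. Hence $\beta=-b\,dz$ modulo $p$, and $p$ divides $b^2$ by Lemma \ref{ssF}.

If $\lambda\neq0$, then $\overline\varphi$ has a unique nilpotent rational lift, namely
$$
\begin{pmatrix}-b&-b^2/\lambda p\\ \lambda p& b\end{pmatrix}dz ,
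$$
and this lift is regular. If $\lambda=0$, then $\overline\varphi$ is given by a holomorphic $1$-form whose square vanishes on $D$. Since $d>4g-4$, it is zero.
\end{proof}

\begin{proposition}\label{nonzero}
If $d$ is large and divisible by $4$, then $W$ has a non-zero stalk at a saturated pair with $M\in U_{g-1}$.
\end{proposition}

\begin{proof}
Take $t\in H^0(L)$ with divisor $2D'$, where $D'$ is reduced and has no real point. Near $2D'$, the sheaf $F$ has a direct summand that is an external product of sign local systems, extended by zero across the discriminants. So $\SSu(F)$ contains a covector $\beta$ with a simple zero at each point of $D'$. Its component along the fibre of $V$ is $t'\mapsto\Res(\beta t'/t)$. This functional $c$, up to sign, lies in the support of the Fourier--Sato transform $W$.

As an element of $\Ext^1(L,K)$, the class $c$ is given by polar parts with simple poles at all points of $D'$. So $L(-D')$ lifts to a subbundle of the corresponding extension $M$. This subbundle has degree $d/2$, and the quotient has degree $d/2+2g-2$. Hence $M$ lies in the open substack $U_{g-1}$.
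\end{proof}

\subsection{Modifications at real points}

The functors $\He^1$ and $\He^2$ make sense on $\Bun'$, since $s$ is carried along by $M\subset M'$. For a real circle $C$, let $W^\sharp$ be the sheaf on $C\times\Bun'$ defined by the family of square roots $\kappa^x$, $x\in C$. The next proposition is a form of the Casselman--Shalika computation.

\begin{proposition}\label{real}
\textup{(1)} Locally on $\Div(N)$ there is an isomorphism
$$
W_\kappa(M(D),s)\,\cong\,\ell\otimes W_{\kappa^D}(M,s)[-\deg D],\qquad (M,s)\in\Bun',
$$
where $\ell$ is a rank one local system on the space of pairs $(D,M)$.

\textup{(2)} On $C\times\Bun'$ there are an isomorphism $\He^2(W)\cong\kappa_1\kappa_2\otimes W^\sharp$ and a distinguished triangle
$$
\kappa_1\otimes W^\sharp\lra\He^1(W)\lra\kappa_2\boxtimes W .
$$
\end{proposition}

\begin{proof}
Choose a splitting on an open set $U$ containing the collar and $D$. In (2) we take $D=x\in C$. Away from $D$, the sheaf $T$ depends only on the image $t^+$ of $t$ in $H^0(M(D)/K(D))$. All the integrations below take place with $t^+$ fixed and involve only germs along $D$. By Remark \ref{local}, we may work in one chart.

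Let $M\subset M'\subset M(D)$. In the chart, $W(M',s)$ is computed on the space of flags
$$
K\subset J\subset J'\subset M',\qquad J'=J\text{ outside }U,\qquad c(t)\leq 0 .
$$
The coefficients are $\chi_1(\dv J'/J)\otimes\chi_2(\dv M'/J')$ on $U$, times a factor outside $U$ that plays no role.

\emph{Step 1.} The closed locus where $K(y)\subset J'$ for some point $y$ of $D$ contributes nothing. Indeed, there we may translate $t$ by $\tau\in H^0(K(y)/K)$. This fixes $J'$ and both divisors, and changes $c$ by $\Res\tau$, so \eqref{half} applies. We therefore keep only those flags for which $K$ is a subbundle of $J'$ along $D$.

\emph{Step 2.} Let $M'=M(D)$, and put $I=K+J'(-D)\subset M$. Every subsheaf $I\subset M$ that contains $K$ as a subbundle along $D$ arises in this way. The sheaves $J'$ with a given $I$ form a torsor under the vector space $\Gamma=\Hom(J'/K,K(D)/K)$, of dimension $\deg D$. An element $\gamma\in\Gamma$ acts by applying $1+\gamma$ to $J'/K$ and to $t$.

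This action preserves the divisors and changes $c$ by $\Res\gamma(t)$. That linear form vanishes exactly when $t$, as a section of $J'/K$, vanishes on $D$, that is, when $J\subset I$. By \eqref{half}, only the closed locus $J\subset I$ contributes. It is a $\Gamma$-torsor over the space of flags $J\subset I\subset M$, and
$$
\dv J'/J=\dv I/J+D,\qquad \dv M(D)/J'=\dv M/I+D .
$$
Integrating along $\Gamma$ gives the shift $[-\deg D]$ and the orientation line of $\Gamma$. Now $\Gamma$ is the space of sections over $D$ of $K\otimes(I/K)^{-1}$, which equals $\det I=\det M(-\dv M/I)$ up to a square. So the orientation line is the product of a line depending only on $(D,M)$ and of the twist that turns $\kappa$ into $\kappa^D$. Applying Step 1 to $M$, we obtain (1).

For $D=x\in C$, the remaining line is $\kappa_1(x)\kappa_2(x)$ times the orientation line of $\det M_x$. This gives the isomorphism in (2).

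\emph{Step 3.} Let $D=x\in C$, and let $M'$ vary in $\PP(M_x)$. Forgetting $M'$ maps our space of flags properly to the space of flags for $M(x)$. The fibre is all of $\PP(M_x)$ if $J'\subset M$. Otherwise $J'\cap M=I$, and the fibre is the single point $M'=M+J'$. The coefficients are pulled back from those for $M(x)$, tensored with $\kappa_2(x)^{-1}$. The unit of adjunction for this proper map therefore gives a triangle
$$
\kappa_2^{-1}\otimes W(M(x),s)\lra q_*p^*W\lra\kappa_2\otimes W(M,s)\otimes\omega^{-1}.
$$
Tensor with $\omega$ and use Step 2.
\end{proof}

\subsection{Modifications at non-real points}

\begin{proposition}\label{complex}
On $N^\circ\times\Bun'$ there are morphisms
$$
\He^1(W)\lra E\boxtimes W,\qquad \He^2(W)\lra\det E\boxtimes W,
$$
which are isomorphisms on the stalks at saturated pairs.
\end{proposition}

\begin{proof}
Let $M'$ be a point of $\PP(M_x)$ in the first case, and $M(x)$ in the second. Restrict to the closed locus $J\subset M$, and apply \eqref{coprod} to $T=M/J\subset T'=M'/J$. In the first case $\cL(k(x))=E_x$, and we integrate over $\PP(M_x)$. In the second case we project $\cL(k(x)^2)$ to its top cohomology, which is $\det E_x\otimes\omega^{-1}$. This defines the morphisms.

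Fix $x$ and a saturated pair, with $Q=L$. It suffices to compare the integrals over each fibre of the map sending $t$ to its image $\sigma\in H^0(L(x))$. If $\sigma\notin H^0(L)$, the fibre is an affine line over $k(x)$ on which $\cL$ is constant and $c$ is not. It contributes zero.

So let $\sigma\in H^0(L)$, and let $m$ be the length of $T=L/\sigma$ at $x$. We use the following consequence of \eqref{split}. For a torsion sheaf of type $(a,1)$ at $x$, cyclic elsewhere, $\cL$ has cohomology only in degrees $0$ and $2$, and its $H^0$ is the value of $F$ on the divisor.

\emph{The first morphism.} The fibre is the union of $\PP(M_x)$ and the line of translates of $t$ by $H^0(K(x)/K)$. They meet at $M'_\infty=M+K(x)$, which is the only point where $T'$ can fail to be cyclic. The sheaf $\mathcal H^0(\cL)$ is constant on the fibre. By \eqref{half}, the integral is zero if $c(\sigma)>0$, and is $H^2(\PP(M_x),\cL)[-2]$ otherwise. We must show that
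$$
H^2(\PP(M_x),\cL(T'))\lra E_x\otimes\cL(T)\otimes H^2(\PP(M_x))
$$
is bijective. For $m=0$ this is clear. For $m>0$, remove from $\PP(M_x)$ a point other than $M'_\infty$. This does not change $H^2_c$, and the remaining affine line maps isomorphically to $\Ext^1(k(x),T)$. Now apply \eqref{laumon}.

\emph{The second morphism.} The fibre is the line of translates, and $T'$ is cyclic on it except at the origin, where it has type $(m+1,1)$. So the integral is zero if $c(\sigma)>0$, and is $H^2(\cL(T'))[-2]$ otherwise. We must show that
$$
H^2(\cL(T'))\lra \cL(T)\otimes H^2(\cL(k(x)^2))
$$
is bijective. For $m=0$ this is clear. For $m>0$ we have $\Ext^1(k(x)^2,T)=\C^2$, and all non-zero classes are equivalent to that of $T'$. At the zero class the stalk of $\cL$ lies in degrees at most $4$, since the varieties of subsheaves of a sheaf of type $(m,1,1)$ have dimension at most $2$. Hence our map is the one induced by \eqref{laumon} in degree $6$.
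\end{proof}

\section{Descent}

\subsection{Sections with a simple zero}

\begin{proposition}\label{simple}
Let $h\geq1$ and let $d$ be large. Suppose that $M\in U_h$ and that the zero divisor of $s:K\to M$ is a single point $x\in N$. Then there is a path of sections $s_\epsilon$ of $M$, with $s_0=s$ and $s_\epsilon$ saturated for $\epsilon>0$, along which $W$ is constant. If $x$ is real, there is such a path on each side of the hypersurface of sections with a real zero.
\end{proposition}

\begin{proof}
For $L\in\Pic^d$ and $\epsilon\in\R$, put
$$
Q_\epsilon=\{(\sigma,u)\in L\oplus L_x:\ \sigma(x)=\epsilon u\}.
$$
This is a flat family, with $Q_\epsilon\cong L$ for $\epsilon\neq0$ and $Q_0=L(-x)\oplus L_x$. The spaces $H^0(Q_\epsilon)$ form a vector bundle $\cV$ over $\Pic^d\times\R$, whose dual has fibres $\Ext^1(Q_\epsilon,K)$. Let $Y\subset\cV^*$ be the open set of extensions whose middle term is a bundle in $U_h$, and let $Y_0$ be its part over $\epsilon=0$. At points of $Y_0$, the restriction $c_x$ of $c$ to $L_x$ is non-zero. The pullback of $W$ to $Y$ is the Fourier--Sato transform of the sheaf $G$ on $\cV$ that equals $\cL(Q_\epsilon/t)$ for $\sigma\neq0$ and is zero for $\sigma=0$.

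Let $\Psi$ denote nearby cycles as $\epsilon\to0^+$. Let $\Phi$ be the cone of the map from the restriction to $\epsilon=0$ to $\Psi$. Then $\Phi W$ is the Fourier--Sato transform of $\Phi G$.

\emph{Step 1: it suffices to show that $\Phi W=0$.} The stack $Y_0$ maps smoothly onto the stack of pairs with $M\in U_h$ and zero divisor $x$. So $Y_0\to\Bun$ is a submersion, by \eqref{range}. Over a smooth chart $B$ of $\Bun$, we can therefore write $Y$ locally as $B\times\R^a\times\R$, with last coordinate $\epsilon$. By Proposition \ref{ssW}, $W$ is for $\epsilon>0$ the pullback of a sheaf on $B$ with nilpotent singular support. Then $\Psi W$ is the pullback of the same sheaf.

So $\Phi W=0$ means that $W$ is constant along the half-lines $\epsilon\geq0$ in the last factor, on which $M$ is fixed. If $x$ is real, the half-lines $\epsilon>0$ and $\epsilon<0$ lie on opposite sides of the hypersurface, because $Q_\epsilon$ smooths the torsion of $Q_0$ to first order. They are exchanged by $u\mapsto-u$. This proves the claim.

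By Propositions \ref{real}(1) and \ref{ssW}, the singular support of $W|_{Y_0}$ is also pulled back from $\Nilp$. Hence
\begin{equation}\label{ssPhi}
\SSu(\Phi W)\text{ consists of pullbacks of nilpotent Higgs fields.}
\end{equation}

\emph{Step 2: where $\sigma\neq0$, the sheaf $\Phi G$ is locally constant in $u$.} Only the part of $T$ near $x$ matters, since the rest of $\dv\sigma$ provides independent coordinates. Let $z$ be a coordinate at $x$. Let $p(z)$ be the monic polynomial defining the nearby part of $\dv\sigma$, and trivialize $L$ so that $\sigma=p$. Then $p=zf+\epsilon u$ with $f$ monic, and $T$ is locally the cokernel of
$$
\begin{pmatrix}z&\epsilon\\-u&f\end{pmatrix}.
$$
We regard $(f,u,\epsilon)$ as algebraic coordinates over $k(x)$.

Choose a splitting near $x$. By \eqref{split}, $G$ is a sum of direct images of constant sheaves from the varieties $X_{a,b}$ of subsheaves $T_1\subset T$, where $T_1$ and $T/T_1$ have divisors $p_1$ and $p_2$ of degrees $a$ and $b$. If $ab=0$, then $X_{a,b}$ is the parameter space itself, and there are no vanishing cycles.

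If $ab>0$, then $X_{a,b}$ maps to the product of an affine space with the quadric cone
$$
p_1(0)\,p_2(0)=\epsilon u .
$$
Away from the vertex, $T_1$ is determined by its divisor, and the map is an isomorphism. Over the vertex the fibre is $\PP^1$. Moreover $X_{a,b}$ is smooth: the stack of pairs $T_1\subset T$ is smooth, and our family of matrices becomes versal once we allow translations of $z$. So $X_{a,b}$ is one of the two small resolutions of the cone, times an affine space. Up to exchanging $p_1$ and $p_2$, it is given by
$$
(\epsilon,\,p_1(0))=\lambda\,(v,w),\qquad(p_2(0),\,u)=\mu\,(v,w),\qquad[v:w]\in\PP^1 .
$$
The function $\epsilon=\lambda v$ is Morse--Bott. Its critical locus $\lambda=v=0$ is the product of $\{p_1(0)=p_2(0)=0\}$ with the whole $u$-line. The vanishing cycles form a shifted local system on this locus, and their direct image is locally constant in $u$.

Since $c_x\neq0$ on $Y_0$, it follows from \eqref{half} that the locus $\sigma\neq0$ does not contribute to $\Phi W$.

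\emph{Step 3: the locus $\sigma=0$.} Here $\Phi G=\Psi G$. For $\epsilon>0$ the sheaf $G$ is the conic sheaf $\overline F(\sigma)$. After rescaling $\sigma$ by $1/\epsilon$, a neighbourhood of $(0,u)$ is described by the conditions that $\sigma(x)$ is near $u$, that $0<\epsilon<\delta$, and that $\epsilon|\sigma|<\delta$. For given $\sigma$ the allowed values of $\epsilon$ form an interval. Hence the restriction of $\Psi G$ to $\sigma=0$ is the direct image of $\overline F$ under the evaluation map $H^0(L)\to L_x$.

This direct image vanishes at $u=0$, since $\overline F$ is conic and vanishes on the zero section. The pairs $(L,u)$ with $u\neq0$ form the degree $d$ part $P$ of the real generalized Jacobian with modulus $x$. On $P$ the direct image is $R=j_*F$, where $j:\Div^d(N\setminus x)\to P$ is the Abel--Jacobi map.

Let $P^*$ be the manifold of pairs $(L,c_x)$ with $c_x\neq0$, and let $\widehat R$ be the Fourier--Sato transform of $R$ on $P^*$. We have shown that $\Phi W$ is the pullback of $\widehat R$ under $Y_0\to P^*$. This map is a submersion. It is also surjective: take $M$ to be a sum of two line bundles whose degrees differ by at most one, with a general section vanishing at $x$, and rescale $u$.

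\emph{Step 4: $\widehat R=0$.} A covector on $P^*$ is a form $\eta\in H^0(K(x))$. If $\eta\in\SSu(\widehat R)$, then by \eqref{ssPhi} its pullback to $Y_0$ is that of a nilpotent Higgs field $\varphi$. Reglue $M$ at a point $y\neq x$ by a Laurent endomorphism $\xi$ with $\xi\circ s=0$. This changes $L$ by $\operatorname{tr}\xi$ and leaves everything near $x$ unchanged. So $\Res\operatorname{tr}(\varphi\xi)=\pm\Res(\eta\operatorname{tr}\xi)$ for all such $\xi$. Thus $\pm\eta$ is an eigenvalue of $\varphi$ near $y$, and $\eta=0$. Hence $\widehat R$ is locally constant.

The components of $P^*$ are tori. So, if $\widehat R\neq0$, then $H^*(P^*,\widehat R\otimes\chi)\neq0$ for some rank one local system $\chi$. Consider the space of triples $(L,u,c_x)$ with $c_x(u)\leq0$, where $u$ and $c_x$ are non-zero and taken up to positive scalars. Its projections to $P$ and $P^*$ are proper with contractible fibres. So $\chi$ corresponds to a local system $\chi'$ on $P$, and up to a shift
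$$
H^*(P^*,\widehat R\otimes\chi)=H^*(P,R\otimes\chi')=H^*(\Div^d(N\setminus x),F\otimes j^*\chi').
$$
On each component of $P$, the local system $\chi'$ is the restriction of a multiplicative local system on the generalized Jacobian. The last group is therefore zero by Proposition \ref{vanish}.
\end{proof}

\subsection{Sections with several zeros}

Let $S_r(M)\subset H^0(M\otimes K^{-1})$ be the open set of non-zero sections whose zero divisor has degree at most $r$. Its complement is the union of the spaces $H^0(M\otimes K^{-1}(-D))$ with $\deg D=r+1$ or $r+2$. Under \eqref{range}, this union has codimension at least $r+1$. So $S_r(M)$ is $(r-1)$-connected.

\begin{proposition}\label{lc}
Given $h\geq 1$ and $r$, if $M\in U_h$ has large enough degree, then $W_\kappa$ is locally constant on $S_r(M)$ for every square root $\kappa$ of $E$.
\end{proposition}

\begin{proof}
Let $Z_j$ be the set of sections whose zero divisor has degree $j\leq r$. Let $s_0\in Z_j$ have zero divisor $D_0$, and choose a frame along $D_0$ in which $s_0=(p_0,0)$. For a nearby section $(p,q)$, let $D$ be the divisor of $p$ near $D_0$. The section lies in $Z_j$ exactly when $q|_D=0$. By \eqref{range}, $D$ and $q|_D$ are part of a coordinate system. So $Z_j$ is a submanifold of codimension $j$, in which the sections with reduced zero divisor are dense.

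Along $Z_j$, Proposition \ref{real}(1) identifies $W_\kappa$ locally with a shift of $W_{\kappa^D}(M(-D),s)$, where now $s$ is saturated. The bundle $M(-D)$ varies only by tensoring with line bundles. Nilpotent Higgs fields have trace zero, so they annihilate these directions. By Proposition \ref{ssW}, $W$ is locally constant on $Z_j$.

We now argue by induction on $j$. Suppose that $W$ is locally constant on $S_{j-1}(M)$. The generization map from $Z_j$ to $S_{j-1}(M)$ is then a morphism of locally constant sheaves on the normal sphere bundle of $Z_j$. It suffices to show that it is an isomorphism at one point of each component of this bundle.

For $j=1$ this is Proposition \ref{simple}. For $j\geq2$ the sphere is connected. Choose a section with reduced zero divisor $D'+x$, and consider only sections vanishing on $D'$. By Proposition \ref{real}(1), on these $W_\kappa$ is a shift of $W_{\kappa^{D'}}(M(-D'),-)$. Proposition \ref{simple}, applied to $M(-D')$, gives a path into $S_{j-1}(M)$ along which $W$ is constant.
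\end{proof}

\subsection{Descent of complexes}

\begin{lemma}\label{conn}
Let $\pi$ be a surjective submersion with $n$-connected fibres, and suppose that $n\geq b-a+1$. On sheaves with cohomology in degrees $[a,b]$, the functor $\pi^*$ is fully faithful. Its image consists of the sheaves that are locally constant on the fibres.
\end{lemma}

\begin{proof}
The functor $\pi^*$ has a left adjoint $\pi_\sharp=\pi_!(-\otimes\omega_\pi)$, whose stalks are the homology groups of the fibres. Let $A'$ be locally constant on the fibres. The higher homology of a fibre contributes to $\pi_\sharp A'$ only in degrees at most $b-n-1\leq a-2$. So $A'\to\pi^*\tau_{\geq a}\pi_\sharp A'$ is an isomorphism. Likewise $\tau_{\geq a}\pi_\sharp\pi^*A\cong A$, which gives full faithfulness.
\end{proof}

\begin{proposition}\label{descent}
Given $h\geq1$, for all large $r$, and for $d$ large in terms of $h$ and $r$, the restriction of $W$ to the pairs with $M\in U_h$ and $s\in S_r(M)$ is the pullback of a sheaf on $U_h$. Morphisms between such pullbacks, and between their Hecke transforms, descend uniquely.
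\end{proposition}

\begin{proof}
Fix $x_0\in N^\circ$. By Proposition \ref{lc} with $r=2$ and Proposition \ref{real}(1), for large $d$ the stalks of $W$ at the saturated sections of $M(x_0)$ are those at the saturated sections of $M$, shifted by $2$. Since $U_h$ is quasi-compact in each degree, these stalks lie in an interval of degrees whose length is bounded independently of $d$.

Choose $r$ much larger than this length, computed for $U_{h+1}$. For large $d$, Proposition \ref{lc} shows that $W$ is locally constant on $S_r(M)$, with the same stalks. Now apply Lemma \ref{conn}. For the Hecke transforms, note that a modification takes $U_h$ into $U_{h+1}$ and $S_r$ into $S_{r+2}$.
\end{proof}

\section{Hecke eigensheaves}

\begin{theorem}\label{main}
Let $X$ have genus $g\geq2$, and let $\alpha$ have fixed points. Let $E$ be an irreducible rank two local system on $N=X/\alpha$, and let $\kappa$ be a square root of $E$. There is a non-zero sheaf $\Aut_{E,\kappa}$ on $\Bun$ with the following properties.
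\begin{enumerate}
\item On $N^\circ\times\Bun$,
$$
\He^1(\Aut_{E,\kappa})\cong E\boxtimes\Aut_{E,\kappa},\qquad
\He^2(\Aut_{E,\kappa})\cong\det E\boxtimes\Aut_{E,\kappa}.
$$
\item Let $C$ be a real circle. The sheaves $\Aut_{E,\kappa^x}$, $x\in C$, form a sheaf $\Aut^\sharp_{E,\kappa}$ on $C\times\Bun$, locally constant along $C$. There are an isomorphism $\He^2(\Aut_{E,\kappa})\cong\kappa_1\kappa_2\otimes\Aut^\sharp_{E,\kappa}$ and a distinguished triangle
$$
\kappa_1\otimes\Aut^\sharp_{E,\kappa}\lra\He^1(\Aut_{E,\kappa})\lra\kappa_2\boxtimes\Aut_{E,\kappa}.
$$
\item The singular support of $\Aut_{E,\kappa}$ lies in $\Nilp$.
\item The sheaf $\Aut_{E,\kappa}$ is cuspidal, and its stalks vanish outside $U_{g-1}$.
\item For each $h$, and in all large degrees, its pullback to the saturated pairs over $U_h$ is the Fourier--Sato transform of $\overline F$.
\end{enumerate}
\end{theorem}

\begin{proof}
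\emph{Construction on $U_h$.} Fix $h\geq g-1$. In large degrees, $W$ descends to a sheaf $A$ on $U_h$ by Proposition \ref{descent}, and in the same way $W^\sharp$ descends to $C\times U_h$. The morphisms of Propositions \ref{real}(2) and \ref{complex} descend as well. Those of Proposition \ref{complex} become isomorphisms, since this can be checked at a saturated section. So (1), (2) and (5) hold on $U_h$ in large degrees. Property (3) follows from Proposition \ref{ssW}, and $A\neq0$ by Proposition \ref{nonzero}.

Fix $x_0\in N^\circ$. We extend $A$ to all degrees by
$$
A(M)=A(M(mx_0))[2m]\otimes(\det E_{x_0})^{-m},\qquad m\gg0 .
$$
By the formula for $\He^2$, this does not depend on $m$ up to isomorphism. Twisting by $\cO(x_0)$ commutes with the Hecke functors, so (1), (2) and (3) hold on $U_h$ in all degrees. Enlarging $h$ extends $A$.

\emph{Cuspidality.} The complexes $\RG_c(\Ext^1(L_2,L_1),A)$, with the usual shift by $\Hom(L_2,L_1)$, form a sheaf $\CT$ on $\Pic\times\Pic$. It is well defined, because each component involves only a bounded family of bundles. Let $m_i:N^\circ\times\Pic\times\Pic\to\Pic\times\Pic$ twist $L_i$ by $\cO(x)$.

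Consider a modification $M\subset M'$ of an extension of $L_2$ by $L_1$. On the closed locus where $L_1(x)\subset M'$, the bundle $M'$ is an extension of $L_2$ by $L_1(x)$, and the map to the stack of such extensions has affine spaces as fibres. The open complement is the stack of extensions of $L_2(x)$ by $L_1$. So (1) gives a triangle
\begin{equation}\label{ct}
m_2^*\CT\lra E\boxtimes\CT\lra m_1^*\CT,
\end{equation}
up to shifts and twists by the orientation sheaf of $N^\circ$.

Let $(\eta_1,\eta_2)\in H^0(K)^2$ lie in $\SSu(\CT)$. The formula for $\He^2$ gives $\eta_1+\eta_2=0$. Suppose that $\eta_1(x)\neq0$. The covector $(\eta_1(x),\eta_1,\eta_2)$ lies in $\SSu(m_1^*\CT)$ but not in $\SSu(E\boxtimes\CT)$. By \eqref{ct} it lies in $\SSu(m_2^*\CT)$. Hence $\eta_1(x)=\eta_2(x)=-\eta_1(x)$, a contradiction. So $\CT$ is locally constant.

The fundamental groups of $\Pic$ are abelian, so the cohomology sheaves of the outer terms of \eqref{ct} have abelian monodromy along $N^\circ$. Since $E$ is irreducible of rank two, $\CT=0$.

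\emph{Extension to $\Bun$.} A bundle $M\notin U_{g-1}$ is an extension of $L_2$ by $L_1$ with $\deg L_1-\deg L_2>2g-2$. Then $\Ext^1(L_2,L_1)=0$, so $A(M)=0$ by cuspidality. Let $\Aut_{E,\kappa}$ be the extension by zero of $A|_{U_{g-1}}$, and define $\Aut^\sharp_{E,\kappa}$ in the same way. Then $\Aut_{E,\kappa}$ restricts to $A$ on every $U_h$, which gives (3), (4) and (5). All the sheaves in (1) and (2) are extensions by zero from $U_g$, so these statements hold on the whole of $\Bun$.
\end{proof}

\begin{corollary}\label{orth}
If $E$ and $E'$ are not isomorphic, then $\Hom(\Aut_{E,\kappa},\Aut_{E',\kappa'}[i])=0$ for all $i$, $\kappa$ and $\kappa'$.
\end{corollary}

\begin{proof}
Let $f$ be such a morphism. By Theorem \ref{main}(1), the morphisms $\He^1_x(f)$, $x\in N^\circ$, form a flat section of $\mathcal{H}om(E,E')\otimes\Hom(\Aut_{E,\kappa},\Aut_{E',\kappa'}[i])$. This section is zero by Schur's lemma. By the geometric Satake equivalence at the complex point $x$, the invertible functor $\He^2_x$ is a direct summand of $\He^1_x\circ\He^1_x$. So $f=0$.
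\end{proof}

\begin{remark}
The group $\pi_1(N)$ is free of rank $g$, and the boundary circles are non-trivial in it. So the irreducible local systems whose boundary monodromies have distinct eigenvalues form a Zariski dense open subset of the character variety of $N$. Theorem \ref{main} applies to all of them.
\end{remark}

\end{document}
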